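\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Branching to arbitrary subgroups]{Branching coefficients for arbitrary subgroups of symmetric groups}
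\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be any subgroup of $\fS_n$. We determine, up to an absolute constant factor, the largest square such that every irreducible character of $\fS_n$ whose Young diagram fits inside it contains all irreducible characters of $H$ on restriction. For transitive $H$ the answer depends only on $n$ and $|H|$. We also estimate the multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

In this article we study the restriction of an irreducible character $\chi^\lambda$ of the symmetric group $\fS_n$ to an arbitrary subgroup $H$. We ask when no irreducible character of $H$ is missing from the restriction. Writing $\cP(n)$ for the set of partitions of $n$, our object of study is therefore
$$\Omega(H)=\{\lambda\in\cP(n)\ |\ [(\chi^\lambda)_H,\theta]\neq0\ \text{for all}\ \theta\in\Irr(H)\}.$$

For a Sylow $p$-subgroup $P_n$, questions of this kind go back to Giannelli and Navarro \cite{GN}. The answers involve the sets $\cB_n(t)$ of partitions of $n$ with at most $t$ rows and at most $t$ columns. For odd $p$, linear constituents were described in \cite{GL21}. Giannelli and Volpato \cite{GV} then proved that the partitions affording a constituent of given degree form a set $\cB_n(t)$, and that almost all partitions afford every degree. For $p\geq5$, Giannelli and Law \cite{GL25} found the largest set $\cB_n(t)$ lying over any given $\theta\in\Irr(P_n)$, and deduced that $\Omega(P_n)$ contains almost all partitions. For $p=2$, Law and Okitani \cite{LO} showed that almost all partitions lie over the trivial character. These arguments depend on the recursive structure of $P_n$.

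We show that square boxes govern the restriction to \emph{every} subgroup of $\fS_n$, and that the size of the box can be read off from group orders. For $X\subseteq[n]=\{1,\ldots,n\}$, let $H[X]$ be the subgroup of those elements of $H$ which fix every point outside $X$, and let
$$\delta(H)=\max_{\emptyset\neq X\subseteq[n]}|H[X]|^{1/|X|}.$$
If $H$ is transitive then $\delta(H)=|H|^{1/n}$.

\medskip

Our first main result is \textbf{Theorem \ref{thm: sufficient}}. There is an absolute constant $C$ such that, if $\lambda\in\cB_n(t)$ and $\varepsilon=Ct\delta(H)/n\leq 1/2$, then
$$(1-\varepsilon)^n\,\frac{\chi^\lambda(1)\theta(1)}{|H|}\ \leq\ [(\chi^\lambda)_H,\theta]\ \leq\ (1+\varepsilon)^n\,\frac{\chi^\lambda(1)\theta(1)}{|H|}\qquad\text{for all }\theta\in\Irr(H).$$
In particular $\lambda\in\Omega(H)$, and $(\chi^\lambda)_H$ even contains the regular character of $H$.

Our second main result is the converse, \textbf{Theorem \ref{thm: necessary}}: for another absolute constant $C'$, every $\lambda\in\Omega(H)$ has at least $\delta(H)/C'$ rows and at least $\delta(H)/C'$ columns. The two bounds match for every subgroup. Indeed, let $T(H)$ be the largest integer $t\leq n$ with $\cB_n(t)\subseteq\Omega(H)$. In \textbf{Corollary \ref{cor: threshold}} we obtain that
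$$T(H)\asymp\max\Big\{\sqrt n,\ \frac{n}{\delta(H)}\Big\},$$
with absolute implied constants. The term $\sqrt n$ appears only because $\cB_n(t)$ is empty for $t<\sqrt n$. Nothing is assumed about the orbits or the composition factors of $H$.

We end with three applications. \textbf{Corollary \ref{cor: almost all}} extends the density theorems of \cite{GL25,GV,LO} to all subgroups with $\delta(H)=o(\sqrt n/\log n)$. \textbf{Corollary \ref{cor: Sylow}} gives the asymptotic value of every Sylow branching coefficient of almost every $\chi^\lambda$, at every prime. \textbf{Corollary \ref{cor: distinguishing}} shows that $\delta(H)$ is within a constant factor of the distinguishing number of $H$. For transitive groups this last statement is due to Duyan, Halasi and Mar\'oti \cite{DHM}.

Upper bounds for characters \cite{FS} do not give these results by the triangle inequality, even in the sharp form recently proved by Teyssier \cite{Te}. Already for $H=(\fS_2)^{\times n/2}$, the resulting error term is far larger than the main term. We work instead with zeros of polynomials. In Section \ref{sec: prelim} we show that Schur functions have no zeros in a certain polydisc, and that two such zero-free functions cannot be orthogonal. Here we use tools from the Lee--Yang theory \cite{As,Ba,BB,SS}. The main step is in Section \ref{sec: closed}, where we embed an arbitrary $H$ in a group all of whose irreducible characters give zero-free functions, on a polydisc controlled by $\delta(H)$. The construction is inspired by Wielandt's closures of permutation groups. The idea of following linked alternating factors through a tree of blocks is familiar from work on base sizes, such as \cite{DHM}.

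\begin{remark}
We have not optimized the constants, and we do not describe $\Omega(H)$ exactly. In particular we do not recover the exact box sizes found for Sylow subgroups in \cite{GL25,GV}. The classification of finite simple groups enters only through Lemma \ref{lem: small}.
\end{remark}

\section{Notation and Background}

All implied constants in $O(\cdot)$ and $\asymp$ are absolute.

\subsection{Permutation groups}\label{sec: perm}
We write $\supp(g)$ and $\supp(K)$ for the set of points moved by an element $g$ or by a subgroup $K$ of $\fS_n$. We let $|g|$ be $n$ minus the number of cycles of $g$, counting fixed points as cycles. Thus $|\supp(g)|\leq2|g|$.

\begin{lemma}\label{lem: delta}
The maximum defining $\delta(H)$ is attained at a union of orbits of $H$.
\end{lemma}
\begin{proof}
Let $f(X)=\log|H[X]|-|X|\log\delta(H)$, so that $f\leq0$. Since $H[X]\cap H[Y]=H[X\cap Y]$, we have $f(X)+f(Y)\leq f(X\cup Y)+f(X\cap Y)$. Hence the zeros of $f$ are closed under unions. They are also permuted by $H$.
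\end{proof}

We quote three facts. A primitive group of degree $m$ not containing the alternating group $\fA_m$ has order less than $50m^{\sqrt m}$ \cite[Corollary 1.1]{Ma}. Every finite simple group is generated by two elements \cite{AG}. For $m\geq9$, the proper subgroups of $\fA_m$ of index less than $\binom m2$ are the point stabilizers \cite[Theorem 5.2A]{DM}.

For $L\leq\fS_m$, $\phi\in\Irr(K)$ and $\psi\in\Irr(L)$, we let $\mathcal X(\phi;\psi)\in\Irr(K\wr L)$ be the product of $\psi$ with the canonical extension of $\phi^{\times m}$; see \cite[Chapter 4]{JK}. If $\phi$ has multiplicity $M$ in a $\C K$-module $V$, then the multiplicity of $\mathcal X(\phi;\psi)$ in $V^{\otimes m}$ equals that of $\psi$ in $(\C^M)^{\otimes m}$.

\subsection{Subnormal subgroups}
We call a finite group $U$ \emph{one-headed} if it has a unique maximal normal subgroup $R(U)$ and $U/R(U)$ is non-abelian. Such a group is perfect. The next lemma goes back to Wielandt \cite{Wi}.

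\begin{lemma}\label{lem: Wielandt}
Let $G$ be a finite group.
\begin{itemize}
\item[(i)] Let $\pi$ map $G$ onto a non-abelian simple group $T$. Exactly one one-headed subnormal subgroup $U$ of $G$ maps onto $T$. It is normal in $G$, and it lies in every subnormal subgroup mapping onto $T$.
\item[(ii)] Let $K\trianglelefteq G$, and let $U_1,\ldots,U_r$ be distinct one-headed subnormal subgroups of $G$ not contained in $K$. Then $K$ normalizes each $U_i$ and centralizes $U_i/R(U_i)$. Moreover $\prod_i|U_i/R(U_i)|\leq|G:K|$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If two normal subgroups map onto $T$, then so does their commutator. Hence there is a smallest such normal subgroup $U$. Repeating the construction inside $U$ gives a subgroup which is normal in $G$, and so equals $U$. Thus all proper normal subgroups of $U$ lie in $\ker\pi$, and $U$ is one-headed. Let $L=L_0\trianglelefteq\cdots\trianglelefteq L_k=G$ with $\pi(L)=T$. If $U\leq L_{i+1}$, then $U\cap L_i$ is normal in $U$ and contains $[U,L_i]$, which maps onto $T$. So $U\leq L_i$, and by descending induction $U\leq L$. If $L$ is one-headed, then $R(L)=L\cap\ker\pi$ does not contain $U$, whence $U=L$.

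(ii) We have $U_i\cap K\leq R(U_i)$. Applying (i) to $U_iK\to U_iK/R(U_i)K$ shows that $U_i\trianglelefteq U_iK$. Hence $[U_i,K]\leq U_i\cap K\leq R(U_i)$. Now take a composition series $G=G_0>G_1>\cdots$ through $K$, and let $a(i)$ be maximal with $U_i\leq G_{a(i)}$. Then $U_i$ maps onto $G_{a(i)}/G_{a(i)+1}$. This factor lies above $K$ and is isomorphic to $U_i/R(U_i)$. By (i) the numbers $a(i)$ are distinct.
\end{proof}

\subsection{Symmetric functions and zeros of polynomials}
We refer to \cite[Chapter I]{Mac}, but denote the power sums by $x_1,x_2,\ldots$. Thus the space $\Lambda_n$ of complex symmetric functions of degree $n$ consists of the polynomials which are homogeneous of degree $n$ when $x_j$ has degree $j$. If $g\in\fS_n$ has $m_j$ cycles of length $j$, we put $x^g=\prod_jx_j^{m_j}$. The Hall product $\langle\ ,\ \rangle$ is the bilinear form for which distinct monomials are orthogonal and $\langle x^g,x^g\rangle=\prod_jj^{m_j}m_j!$. The Schur function $s_\lambda$ satisfies $\langle s_\lambda,x^g\rangle=\chi^\lambda(g)$.

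We use the Grace--Walsh--Szeg\H{o} \emph{coincidence theorem} (see \cite{BB}). If $f$ is a symmetric polynomial of degree at most one in each variable, and $\zeta_1,\ldots,\zeta_N$ lie in a closed disc, then $f(\zeta_1,\ldots,\zeta_N)=f(\zeta,\ldots,\zeta)$ for some $\zeta$ in that disc. We write $e_a$ for the elementary symmetric polynomials.

\section{Preliminary results}\label{sec: prelim}

This section reduces the estimation of branching coefficients to the following property.

\begin{definition}
Let $\rho>0$. We call $F\in\Lambda_n$ \emph{$\rho$-stable} if $F(1,x_2,\ldots,x_n)\neq0$ whenever $|x_j|\leq\rho^{j-1}$ for all $j\geq2$. We call $G\leq\fS_n$ \emph{$\rho$-stable} if $\sum_{g\in G}\psi(g)x^g$ is $\rho$-stable for every $\psi\in\Irr(G)$.
\end{definition}

Our criterion for non-vanishing is a matrix form of the inductive argument of Dobrushin and Shearer; see \cite{SS}. Matrices carry the operator norm.

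\begin{lemma}\label{lem: polymer}
Let $\cF$ and $\mathcal A$ be finite sets. For $a\in\mathcal A$, let $\cF(a)$ be a non-empty subset of $\cF$ and let $w_a$ be a complex square matrix of a fixed size. Suppose that $w_a$ and $w_b$ commute whenever $\cF(a)\cap\cF(b)=\emptyset$, and that
$$\sum_{a:\ F\in\cF(a)}2^{|\cF(a)|}\|w_a\|\leq1\qquad\text{for all }F\in\cF.$$
Then $\sum_S\prod_{a\in S}w_a$ is invertible, where $S$ runs over the subsets of $\mathcal A$ whose members have pairwise disjoint sets $\cF(a)$.
\end{lemma}
\begin{proof}
For $X\subseteq\cF$, let $Z_X$ be the same sum using only those $a$ with $\cF(a)\subseteq X$. Thus $Z_\emptyset=1$. We show by induction on $|X|$ that $\|Z_XZ_{X\smallsetminus\{F\}}^{-1}-1\|\leq1/2$ for $F\in X$. This implies that $Z_X$ is invertible and $\|Z_{X\smallsetminus\{F\}}Z_X^{-1}\|\leq2$. We have
$$Z_X=Z_{X\smallsetminus\{F\}}+\sum_{a:\ F\in\cF(a)\subseteq X}w_aZ_{X\smallsetminus\cF(a)}.$$
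Telescoping and the inductive hypothesis give $\|Z_{X\smallsetminus\cF(a)}Z_{X\smallsetminus\{F\}}^{-1}\|\leq2^{|\cF(a)|-1}$, and the claim follows.
\end{proof}

To treat Schur functions we write them as Wronskians, as in \cite{BHSS}, and remove one function at a time by a Darboux transformation. Each step costs a little of the radius of convergence, as in the Cauchy--Kovalevskaya theorem.

\begin{proposition}\label{prop: Schur}
If $\lambda\in\cB_n(t)$, then $s_\lambda$ is $\frac1{400t}$-stable.
\end{proposition}
\begin{proof}
Fix $x_2,x_3,\ldots\in\C$ with $|x_j|\leq(400t)^{1-j}$, and put $x_1=1+y$. The complete symmetric functions $h_b$ become polynomials in $y$, with $h_0=1$, $h_b'=h_{b-1}$ and
\begin{equation}\label{eq: Newton}
bh_b=(1+y)h_{b-1}+\sum_{j=2}^bx_jh_{b-j}.
\end{equation}
By the Jacobi--Trudi identity, $s_\lambda=\pm\Wr(h_{a_1},\ldots,h_{a_t})$. Here $\Wr$ is the Wronskian, and the $a_i=\lambda_i+t-i$ are distinct integers between $0$ and $2t$. We must show that it is non-zero at $y=0$.

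For a power series $f=\sum f_{kl}w^ky^l$, let $\|f\|_r=\sum|f_{kl}|(12t)^kr^l$. The series of finite norm form a Banach algebra. For $0\leq a\leq2t$, put $\Delta_af=(f(w,y)-f(a,y))/(w-a)$. Checking on monomials, we find that
\begin{equation}\label{eq: norms}
\|\Delta_af\|_r\leq\frac{\|f\|_r}{10t},\qquad\|f\|_r+\eta\|\partial_yf\|_r\leq\|f\|_{r+\eta}\quad(\eta>0).
\end{equation}

We first interpolate the functions $h_a'/h_a$. For $k=0,\ldots,2t$, define
$$D_k=1+y+\sum_{j=2}^{k+1}x_jQ_{k-1}\cdots Q_{k-j+1},\qquad Q_k=\frac{w-2t+k}{D_k}.$$
If $\|Q_i\|_{1/5}\leq19t$ for all $i<k$, then $\|D_k-1\|_{1/5}\leq\frac15+\frac{19}{381}<\frac14$. So $D_k$ is invertible and $\|Q_k\|_{1/5}\leq\frac43\cdot14t\leq19t$. These bounds therefore hold for all $k$, and $u_0=Q_{2t}-w=w(D_{2t}^{-1}-1)$ satisfies $\|u_0\|_{1/5}\leq4t$.

Given an integer $0\leq a\leq2t$, put $q_b=Q_{2t-a+b}(a,y)$ for $0\leq b\leq a$. Then $q_0=0$, so for $b\geq1$ we have $q_b=b/d_b$, where $d_b=1+y+\sum_{j=2}^bx_jq_{b-1}\cdots q_{b-j+1}$ is non-zero near $y=0$. By induction on $b$, equation \eqref{eq: Newton} gives $bh_b=d_bh_{b-1}$. Hence $h_a$ is non-zero near $y=0$, and $h_a'/h_a=q_a=a+u_0(a,y)$.

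Now let $r_i=(t-i)/(5t)$. For $0\leq i<t$ we construct a series $u_i$ with $\|u_i\|_{r_i}\leq4t$, and functions $f_{i,j}$ for $i<j\leq t$, holomorphic and non-zero near $y=0$, such that
$$f_{i,j}'/f_{i,j}=a_j+u_i(a_j,y).$$
We start from $f_{0,j}=h_{a_j}$. Given these objects for some $i\leq t-2$, put $E=1+\Delta_{a_{i+1}}u_i$. By \eqref{eq: norms} we have $\|E-1\|_{r_i}\leq2/5$, so $\|E^{-1}\|_{r_i}\leq2$. Define $u_{i+1}=u_i+E^{-1}\partial_yE$ and
$$f_{i+1,j}=f_{i,j}'-\frac{f_{i,i+1}'}{f_{i,i+1}}f_{i,j}=(a_j-a_{i+1})E(a_j,y)f_{i,j}.$$
These functions are non-zero near $y=0$ and have the required logarithmic derivatives. Using \eqref{eq: norms} again,
$$\|u_{i+1}\|_{r_{i+1}}\leq\|u_i\|_{r_{i+1}}+\frac1{5t}\|\partial_yu_i\|_{r_{i+1}}\leq\|u_i\|_{r_i}\leq4t.$$
This completes the construction. The usual reduction of order gives
$$\Wr(f_{i,i+1},\ldots,f_{i,t})=f_{i,i+1}\Wr(f_{i+1,i+2},\ldots,f_{i+1,t}).$$
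Hence $s_\lambda=\pm\prod_{i=0}^{t-1}f_{i,i+1}$, which is non-zero at $y=0$.
\end{proof}

The next two statements form an analogue, for the Hall product, of Grace's apolarity theorem. Related multivariate apolarity theorems are proved in \cite[Section 5]{BB}.

\begin{lemma}\label{lem: contraction}
Let $N\geq1$, and suppose that $\sum_{a,b=0}^N\phi_{ab}x^ay^b\neq0$ whenever $|x|\leq R$ and $|y|\leq R'$. If $0<4Ns\leq RR'$, then $\sum_a\phi_{aa}a!s^a\neq0$.
\end{lemma}
\begin{proof}
After rescaling we may take $R=R'=1$. By two applications of the coincidence theorem,
$$\sum_{a,b}\phi_{ab}\binom Na^{-1}\binom Nb^{-1}e_a(\xi_1,\ldots,\xi_N)\,e_b(\eta_1,\ldots,\eta_N)$$
has no zeros in the closed unit polydisc. If $\alpha+\beta\xi+\beta'\eta+\gamma\xi\eta$ has no zeros with $|\xi|,|\eta|\leq1$, then setting $\xi=\eta$ shows that $|\gamma|<|\alpha|$. So $\alpha+\gamma z\neq0$ for $|z|\leq1$; this is Asano's contraction \cite{As}. Contracting each pair $(\xi_i,\eta_i)$ in turn, we see that $\sum_a\phi_{aa}\binom Na^{-1}z^a\neq0$ for $|z|\leq1$. This polynomial therefore equals $\phi_{00}\prod_{i=1}^N(1+\zeta_iz)$ with $|\zeta_i|<1$. For some $|\zeta|\leq1$ we obtain
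$$\sum_a\phi_{aa}a!s^a=\phi_{00}\sum_aa!\binom Nas^ae_a(\zeta_1,\ldots,\zeta_N)=\phi_{00}\sum_aa!\binom Na^2(s\zeta)^a.$$
The last sum enumerates the matchings of the complete bipartite graph $K_{N,N}$, with weight $s\zeta$ on each edge. Since $4Ns\leq1$, it is non-zero by Lemma \ref{lem: polymer}.
\end{proof}

\begin{proposition}\label{prop: pairing}
Let $F\in\Lambda_n$ be $\rho$-stable and let $G\in\Lambda_n$ be $\sigma$-stable. If $n\rho\sigma\geq64$, then $\langle F,G\rangle\neq0$.
\end{proposition}
\begin{proof}
Let $F_m$ and $G_m$ be the coefficients of $\prod_jx_j^{m_j}$. Fix $x_1,y_1$ such that $u=x_1y_1$ satisfies $|u|\geq n/4$. By homogeneity, $F(x)G(y)\neq0$ whenever $|x_j|\leq R_j=\rho^{j-1}|x_1|^j$ and $|y_j|\leq R_j'=\sigma^{j-1}|y_1|^j$ for all $j\geq2$. Here $R_jR_j'=|u|(\rho\sigma|u|)^{j-1}\geq4n$. We may thus apply Lemma \ref{lem: contraction} to the pairs $(x_j,y_j)$ for $j=2,\ldots,n$ in turn, with $N=\lfloor n/j\rfloor$ and $s=j$, holding the remaining variables fixed. Since $m_2,\ldots,m_n$ determine $m_1$, we obtain
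$$\sum_mF_mG_m\,u^{m_1}\prod_{j\geq2}j^{m_j}m_j!\neq0.$$
The left-hand side is a polynomial in $u$ with leading term $\kappa u^n$, where $\kappa=F(1,0,\ldots,0)G(1,0,\ldots,0)\neq0$. So it equals $\kappa\prod_{i=1}^n(u+\zeta_i)$ with $|\zeta_i|<n/4$. Replacing $u^{m_1}$ by $m_1!$ and using the coincidence theorem, we find $|\zeta|\leq n/4$ such that
$$\langle F,G\rangle=\kappa\sum_{k=0}^n(n-k)!\,e_k(\zeta_1,\ldots,\zeta_n)=\kappa\, n!\sum_{k=0}^n\frac{\zeta^k}{k!}.$$
This is non-zero, because $\sum_{k>n}(n/4)^k/k!\leq(e/4)^n<e^{-n/4}\leq|e^\zeta|$.
\end{proof}

\begin{corollary}\label{cor: roots}
Let $G\leq\fS_n$ be $\rho$-stable, let $\psi\in\Irr(G)$ and let $\lambda\in\cB_n(t)$. Then
$$\sum_{g\in G}\frac{\chi^\lambda(g)\overline{\psi(g)}}{\chi^\lambda(1)\psi(1)}\,z^{|g|}=\prod_{i=1}^n(1+\zeta_iz),\qquad\text{with }|\zeta_i|\leq\frac{25600\,t}{\rho n}.$$
\end{corollary}
\begin{proof}
The polynomial has constant term $1$ and degree less than $n$. For $z\neq0$, its value is a positive multiple of the Hall product of $s_\lambda$ with the $(\rho/|z|)$-stable function $\sum_g\overline{\psi(g)}z^{|g|}x^g$. By Propositions \ref{prop: Schur} and \ref{prop: pairing}, this is non-zero when $|z|\leq\rho n/(25600t)$.
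\end{proof}

\section{The locally closed case}\label{sec: closed}

A bound on $\delta(H)$ does not make $H$ itself stable. For instance, let $H$ consist of the even elements of $(\fS_2)^{\times k}$. Then $\delta(H)\leq\sqrt2$, but the trivial character gives $\frac12((1+x_2)^k+(1-x_2)^k)$, which vanishes at $x_2=i\tan(\pi/2k)$. In this section we fix an arbitrary $H\leq\fS_n$, put $\delta=\delta(H)$, and construct a stable overgroup of $H$. Global conditions such as parity must be dropped. However, the diagonal links between large alternating factors must be kept, since it is these that make $\delta$ small.

\begin{lemma}\label{lem: small}
Let $m\geq2$, and let $G\leq\fS_m$ have a transitive normal subgroup which is a direct product of isomorphic simple groups. Unless $m\geq9$ and $G\geq\fA_m$, the number of elements of $G$ moving exactly $k$ points is $2^{O(k)}$ for every $k$. In particular $|G|=2^{O(m)}$.
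\end{lemma}
\begin{proof}
We first show that $\log|G|=O(\sqrt m\log^2m)$. Let $T_1\times\cdots\times T_s$ be the normal subgroup, with $T_i\cong T$. If it is abelian, then $G$ is affine and $|G|\leq m^{1+\log_2m}$. Otherwise, choose a minimal set of factors with transitive product. The orbits of the successive partial products at least double in size, so this set has at most $\log_2m$ members. The other factors generate a semiregular group. Hence $s\leq2\log_2m$. The centralizer of a transitive group has order at most $m$, and $|\mathrm{Aut}(T)|\leq|T|^2$, so $|G|\leq m|T|^{2s}s!$.

Let $\mu\leq m$ be the least index of a proper subgroup of $T$. By Section \ref{sec: perm} we have $\log|T|=O(\sqrt m\log m)$, as needed, unless $T\cong\fA_\mu$ with $\mu\geq9$ and $m<\binom\mu2$. In that case $T_1$ has fewer than $\mu$ orbits, all of them natural. Any other factor would stabilize each of these and centralize $T_1$ on it, and so would be trivial. Thus $s=1$ and $m=\mu$, which is the excluded case.

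Now $G$ has a base, that is, a set with trivial pointwise stabilizer, of size $\beta\leq\log_2|G|$. Put $u=2\beta k/m$. If $g$ moves $k$ points, then at least half of the $G$-translates of the base meet $\supp(g)$ in at most $u$ points. So a single translate has this property for at least half of all such $g$. Each of these is determined by a set of at most $u$ pairs $(i,gi)$ with $i\neq gi$. The number we seek is therefore at most $2m^{2u}=2^{O(k)}$.
\end{proof}

\begin{notation}\label{not: forest}
We attach a rooted tree to each orbit $\mathcal L_0$ of $H$. As long as $|\mathcal L_j|>1$, choose a minimal normal subgroup $N_j$ of the group induced by $H$ on $\mathcal L_j$. Let $\mathcal L_{j+1}$ be the set of orbits of $N_j$, and declare each element of $\mathcal L_j$ a child of its orbit. The sets $\mathcal L_j$ are the \emph{levels}. We obtain a forest with vertex set $\mathcal V$ and leaves $[n]$, on which $H$ acts. A vertex $v$ which is not a leaf has a set $\ch(v)$ of $m_v\geq2$ children, and $\sum_vm_v<2n$. Its stabilizer $H_v$ induces a group $G_v$ on $\ch(v)$. We call $v$ \emph{large} if $m_v\geq9$ and $G_v\geq\Alt(\ch(v))$, and \emph{small} otherwise. The bounds of Lemma \ref{lem: small} apply to $G_v$ when $v$ is small.

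Let $v\in\mathcal L_{j+1}$ be large, and let $H_v^+\leq H_v$ be the preimage of $\Alt(\ch(v))$. Let $U_v$ be the subgroup given by Lemma \ref{lem: Wielandt}(i) for $H_v^+\to\Alt(\ch(v))$. If $K\trianglelefteq H$ is the preimage of $N_j$, then $K\cap H_v^+$ maps onto $\Alt(\ch(v))$. Hence $U_v\trianglelefteq K\cap H_v^+\trianglelefteq K$, and $U_v$ is subnormal in $H$. Let $\cU$ be the set of all the subgroups $U_v$. Different vertices, even in different trees, may give the same subgroup.

For $U\in\cU$, define $m(U)$ by $U/R(U)\cong\fA_{m(U)}$. A \emph{slot} of $U$ is a pair $(U,L)$ with $R(U)\leq L\leq U$ and $|U:L|=m(U)$. The slots of $U$ form a set $\Sigma(U)$ of size $m(U)$, and we put $\Sigma=\bigsqcup_U\Sigma(U)$. The group $H$ acts on $\cU$ and $\Sigma$ by conjugation. For a child $c$ of a large vertex $v$, let $s(c)$ be the slot given by the stabilizer of $c$ in $U_v$. The map $c\mapsto s(c)$ is $H$-equivariant, and it restricts to a bijection $\ch(v)\to\Sigma(U_v)$. For a slot $s$, let $D(s)$ be the set of leaves lying at or below some vertex $c$ with $s(c)=s$.

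Finally, a \emph{site} of $U$ is a vertex which is fixed by $U$ and has a child moved by $U$. We call $U$ and its slots \emph{free} if all sites of $U$ are large.
\end{notation}

\begin{lemma}\label{lem: sites}
Let $U\in\cU$ and $v\in\mathcal V$.
\begin{itemize}
\item[(i)] If $v$ is a large site of $U$, then $U=U_v$. If $U$ is free, then $\supp(U)$ is the disjoint union of the sets $D(s)$ for $s\in\Sigma(U)$.
\item[(ii)] If $v$ is a site of $U$, then every element of $H$ fixing $\ch(v)$ pointwise fixes $\Sigma(U)$ pointwise.
\item[(iii)] If $v$ is small, then $\prod m(U')!=2^{O(m_v)}$, where $U'$ runs over the members of $\cU$ having $v$ as a site.
\end{itemize}
\end{lemma}
\begin{proof}
If $v$ is a large site, then the perfect group $U$ is subnormal in $H_v^+$. Its image in $\Alt(\ch(v))$ is non-trivial and subnormal, so $U=U_v$ by Lemma \ref{lem: Wielandt}(i). In particular $U$ fixes no proper descendant of $v$. Since every leaf moved by $U$ lies below a site, (i) follows. For (ii) and (iii), apply Lemma \ref{lem: Wielandt}(ii) to $H_v$ and its kernel on $\ch(v)$. The product in (iii) is at most $|G_v|^2$.
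\end{proof}

\begin{definition}\label{def: closure}
Let $\Gamma=\mathcal V\sqcup\cU\sqcup\Sigma$. Let $\cF$ be the $H$-invariant family of the following subsets of $\Gamma$, which we call \emph{cells}:
\begin{itemize}
\item[(a)] $\{i\}$, for each leaf $i$;
\item[(b)] $\{c,v\}$, for each child $c$ of a vertex $v$;
\item[(c)] $\{c,s(c)\}$, for each child $c$ of a large vertex;
\item[(d)] $\{s,U\}$, for each $U\in\cU$ and $s\in\Sigma(U)$;
\item[(e)] for each small $v$, the union $F_v$ of $\ch(v)$ and of all $\Sigma(U)$ such that $v$ is a site of $U$.
\end{itemize}
The \emph{local closure} $\overline H$ is the group of those permutations of $\Gamma$ which agree on each cell with some element of $H$.
\end{definition}

Every point of $\Gamma$ lies in a cell, so $\overline H$ preserves each $H$-orbit on $\Gamma$. By (b), (c) and (d), it commutes with the maps sending a vertex to its parent, a child $c$ to $s(c)$, and a slot of $U$ to $U$. Hence $\overline H$ acts faithfully on the leaves, and $H\leq\overline H\leq\fS_n$. For $g\in\overline H$, the symbols $|g|$ and $\supp(g)$ refer to $[n]$. We let $M(g)$ be the set of points of $\Gamma$ moved by $g$, and $\cF(g)$ the set of cells meeting $M(g)$.

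Put $k=|\supp(g)|$. All children of a moved vertex are moved, so $g$ moves at most $2k$ vertices. If $s(c)$ is moved then so is $c$, and if $U$ is moved then so are its slots. Hence $g$ moves at most $2k$ slots and at most $2k$ members of $\cU$. A cell in $\cF(g)$ of type (b) or (c) has $c$ moved, and one of type (d) has $s$ moved. One of type (e) contains a moved child of $v$, by Lemma \ref{lem: sites}(ii). Therefore
\begin{equation}\label{eq: sizes}
|M(g)|\leq6k\leq12|g|,\qquad|\cF(g)|\leq9k\leq18|g|.
\end{equation}

Make $M(g)$ into a graph by joining each $y$ to $gy$, and joining any two points of a common cell. We call $g\neq1$ an \emph{atom} if this graph is connected. The restriction of any $g\in\overline H$ to a connected component, extended by the identity, agrees on each cell with $g$ or with $1$. It is thus an atom of $\overline H$. Consequently,
\begin{equation}\label{eq: atoms}
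\begin{gathered}
\text{multiplication is a bijection onto $\overline H$ from the collection of all sets}\\
\text{of atoms $a$ whose sets $\cF(a)$ are pairwise disjoint.}
\end{gathered}
\end{equation}

We now want to count atoms. The invariant $\delta$ enters through the next lemma.

\begin{lemma}\label{lem: flow}
Let $g\in\overline H$. For a cycle $\gamma$ of $g$ on the free slots, let $\ell_\gamma$ be its length, and put $m_\gamma=m(U)$ if $\gamma$ meets $\Sigma(U)$. Then
$$\sum_\gamma(\ell_\gamma-1)\log_2m_\gamma\leq|g|\log_2\delta+O(|g|).$$
\end{lemma}
\begin{proof}
Let $\mathcal I$ be any set of free members of $\cU$, and let $X$ be the union of their supports. Lemma \ref{lem: Wielandt}(ii), applied to $H[X]$ with $K=1$, gives $\sum_{U\in\mathcal I}\log(m(U)!/2)\leq|X|\log\delta$. By the max-flow min-cut theorem, there are numbers $\omega(U,i)\geq0$, for $U$ free and $i\in\supp(U)$, such that
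$$\sum_i\omega(U,i)=\log\frac{m(U)!}2,\qquad\sum_U\omega(U,i)\leq\log\delta.$$
By averaging we may take $\omega$ to be $H$-invariant. The group $U$ is transitive on its slots, and $m!/2\geq(m/e)^m$. So Lemma \ref{lem: sites}(i) gives $\sum_{i\in D(s)}\omega(U,i)\geq\log(m(U)/e)$ for each $s\in\Sigma(U)$.

Let $\ell(y)$ be the length of the cycle of $g$ through $y\in\Gamma$. A power of $g$ fixing $i\in D(s)$ also fixes $s$, so $\ell(i)\geq\ell(s)$. Hence
$$\sum_{U\text{ free}}\ \sum_{s\in\Sigma(U)}\Big(1-\frac1{\ell(s)}\Big)\log\frac{m(U)}e\ \leq\ \sum_{U,\,i}\omega(U,i)\Big(1-\frac1{\ell(i)}\Big)\ \leq\ |g|\log\delta.$$
The left-hand side is $\sum_\gamma(\ell_\gamma-1)\log(m_\gamma/e)$, and $\sum_\gamma(\ell_\gamma-1)=O(|g|)$ by \eqref{eq: sizes}.
\end{proof}

\begin{proposition}\label{prop: count}
There is an absolute constant $A\geq1$ such that, for every cell $F$ and every $j\geq1$, at most $(A\delta)^j$ atoms $g$ satisfy $F\in\cF(g)$ and $|g|=j$.
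\end{proposition}
\begin{proof}
Fix orderings of $\Gamma$ and $\cF$. We describe each such $g$ by a string of bits, from which it can be recovered given $H$, the forest and $F$. Call a cost \emph{linear} if it is bounded by a constant times a number of points of $M(g)$ or cells of $\cF(g)$, each of which is charged boundedly often in total. By \eqref{eq: sizes}, the linear costs add up to $O(j)$. Apart from these, we will spend $(\ell_\gamma-1)\log_2m_\gamma$ bits for each cycle $\gamma$ on the free slots. By Lemma \ref{lem: flow} the string then has length at most $j\log_2\delta+O(j)$, which proves the proposition.

\emph{Stage 1: the set $M(g)$.} We explore, starting at $F$. Whenever a point of $M(g)$ is found, all cells containing it are queued. Each queued cell and each point found is treated once, as follows.

\noindent$\bullet$ For a cell of type (a)--(d), record which of its points are moved. The cost is linear.

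\noindent$\bullet$ For a cell $F_v$, record whether $v$ is moved. If it is, record which points of $F_v$ are moved. This takes $O(m_v)$ bits by Lemma \ref{lem: sites}(iii), and all $m_v$ children are moved. If $v$ is fixed, record the element of $G_v$ induced by $g$. To do so, give the number $k$ of moved children in unary, followed by $O(k)$ further bits, using Lemma \ref{lem: small}. This determines $g$ on all of $F_v$, by Lemma \ref{lem: sites}(ii). In both cases the cost is linear.

\noindent$\bullet$ For a free slot $s\in\Sigma(U)$, record whether $U$ is moved. If $U$ is fixed and the cycle $\gamma\subseteq\Sigma(U)$ through $s$ has not been recorded, list its other terms in order. These now count as found. The cost is $(\ell_\gamma-1)\log_2m_\gamma$ plus a linear term.

We claim that all of $M(g)$ is found. Let $\approx$ be the equivalence relation on $M(g)$ generated by sharing a cell, and by $s\approx gs$ for the slots $s$ of a fixed free $U$. As $g$ is an atom, it suffices to show that $y\approx gy$ for all $y\in M(g)$.

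First let $y$ be a vertex. Let $c$ be the highest moved vertex at or above $y$, and let $v$ be its parent, which exists as roots are fixed. Then $y\approx c$ and $gy\approx gc$. If $v$ is small, then $c,gc\in F_v$. If $v$ is large, then $U_v$ is fixed and $s(c)$ is moved, so $c\approx s(c)$ and $gc\approx gs(c)$. Moreover $s(c)\approx gs(c)$. This holds by definition if $U_v$ is free, and otherwise because both slots lie in $F_{v'}$ for a small site $v'$ of $U_v$. So $y\approx gy$. Next, a moved slot $s=s(c)$ satisfies $s\approx c\approx gc\approx gs$. Likewise, a moved $U$ satisfies $U\approx s\approx gs\approx gU$ for $s\in\Sigma(U)$. The claim follows.

At this point $g$ is known on $F_v$ for every fixed small $v$, and on $\Sigma(U)$ for every fixed free $U$.

\emph{Stage 2: the permutation $g$.} We go down each tree from its root. Suppose that $g$ is known on some level. If its vertices are small, then for each moved $v$ we record the bijection $\ch(v)\to\ch(gv)$. There are $|G_v|=2^{O(m_v)}$ possibilities, so the cost is linear.

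If the vertices are large, then $g$ is known on the subgroups $U=U_v$ of this level, because $gU_v=U_{gv}$. To know $g$ on the next level, it is enough to know the bijections $\Sigma(U)\to\Sigma(gU)$. We record these only the first time that $U$ is met.

Suppose that $U$ is not free, and let $v'$ be its first small site. If $v'$ is fixed, then the bijection is known from Stage 1. If $v'$ is moved, we record the bijection in full. By Lemma \ref{lem: sites}(iii), all the subgroups $U$ using a given $v'$ cost $O(m_{v'})$ bits together, which is linear.

Suppose that $U$ is free. We may assume that it lies in a cycle $U_1,\ldots,U_r$ of $g$ with $r\geq2$. Put $m=m(U)$. We record the bijections $\Sigma(U_i)\to\Sigma(U_{i+1})$ for $i<r$ in full. We then record the permutation of $\Sigma(U_1)$ induced by $g^r$, which has $b$ cycles, say. Each cycle is listed starting from the least slot not yet used, which need not be named. The total cost is $(rm-b)\log_2m+O(rm)$. The last term is linear, as all $rm$ slots are moved. Finally, $rm-b$ is the sum of $\ell_\gamma-1$ over the cycles $\gamma$ of $g$ on these slots.
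\end{proof}

\begin{theorem}\label{thm: closure}
There is an absolute constant $c>0$ such that, for every $H\leq\fS_n$, the local closure $\overline H$ is $(c/\delta(H))$-stable.
\end{theorem}
\begin{proof}
Let $\rho=1/(2^{19}A\delta)$, let $x_1=1$, and let $|x_j|\leq\rho^{j-1}$ for $j\geq2$. Let $\pi$ be a unitary representation affording $\psi\in\Irr(\overline H)$. For an atom $a$ put $w_a=x^a\pi(a)$, so that $\|w_a\|\leq\rho^{|a|}$. By \eqref{eq: sizes} and Proposition \ref{prop: count}, every cell $F$ satisfies
$$\sum_{a:\ F\in\cF(a)}2^{|\cF(a)|}\|w_a\|\leq\sum_{j\geq1}(2^{18}A\delta\rho)^j=1.$$
Atoms with disjoint sets of cells have disjoint supports, so they commute and their weights $x^a$ multiply. By \eqref{eq: atoms} and Lemma \ref{lem: polymer}, the matrix $\sum_{g\in\overline H}x^g\pi(g)$ is invertible. By Schur's lemma it is the scalar $\psi(1)^{-1}\sum_g\psi(g)x^g$.
\end{proof}

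\section{Arbitrary subgroups}

We can now prove our two main results.

\begin{theorem}\label{thm: sufficient}
There is an absolute constant $C$ with the following property. Let $H\leq\fS_n$, let $\lambda\in\cB_n(t)$, and suppose that $\varepsilon=Ct\delta(H)/n\leq1/2$. Then
$$(1-\varepsilon)^n\leq\frac{|H|\,[(\chi^\lambda)_H,\theta]}{\chi^\lambda(1)\theta(1)}\leq(1+\varepsilon)^n\qquad\text{for all }\theta\in\Irr(H).$$
Moreover, $(\chi^\lambda)_H$ contains the regular character of $H$.
\end{theorem}
\begin{proof}
Let $C=\max\{25600/c,\,2e\}$, with $c$ as in Theorem \ref{thm: closure}. Setting $z=1$ in Corollary \ref{cor: roots} gives the two inequalities with $(H,\theta)$ replaced by $(\overline H,\psi)$, for every $\psi\in\Irr(\overline H)$ and with the same $\varepsilon$. They pass to $H$, because
$$[(\chi^\lambda)_H,\theta]=\sum_\psi[(\chi^\lambda)_{\overline H},\psi]\,[\psi_H,\theta]\qquad\text{and}\qquad\sum_\psi\psi(1)[\psi_H,\theta]=|\overline H:H|\,\theta(1).$$
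By the hook length formula, $\chi^\lambda(1)\geq n!/(2t)^n\geq(n/2et)^n\geq(2\delta(H))^n\geq2^n|H|$. Hence $[(\chi^\lambda)_H,\theta]\geq\theta(1)$ for every $\theta$.
\end{proof}

For the converse we find inside $H$ a product of iterated wreath products of alternating groups, which accounts for $|H|$ up to a factor $2^{O(n)}$.

\begin{theorem}\label{thm: necessary}
There is an absolute constant $C'$ such that, for every $H\leq\fS_n$, each $\lambda\in\Omega(H)$ has at least $\delta(H)/C'$ rows and at least $\delta(H)/C'$ columns.
\end{theorem}
\begin{proof}
Multiplication by the sign character permutes $\Irr(H)$, so $\Omega(H)$ is closed under conjugation of partitions. It is therefore enough to consider the number $d$ of rows. As $\chi^\lambda$ occurs in $(\C^d)^{\otimes n}$, every irreducible character of every subgroup of $H$ occurs in this module. In particular, every irreducible character of $H[X]$ occurs in $(\C^d)^{\otimes X}$. So it suffices to show that $|H|\leq2^{O(n)}d^n$ for any $H\leq\fS_n$ all of whose irreducible characters occur in $(\C^d)^{\otimes n}$.

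We use Notation \ref{not: forest}. Going down the trees level by level, as in Stage 2 above, we see that $|H|\leq\prod_{v\text{ small}}|G_v|\cdot\prod_{U\in\cU}m(U)!$. The small vertices and the subgroups $U$ which are not free contribute $2^{O(n)}$, by Lemmas \ref{lem: small} and \ref{lem: sites}(iii). For a free $U$, let $\tau(U)$ be the common size of its sets $D(s)$. We call a free $U$ \emph{heavy} if $m(U)\geq2\tau(U)+7$, and \emph{light} otherwise. Then
$$\sum_{U\text{ light}}\log m(U)!\leq\sum_{i\in[n]}\ \sum_{\substack{U\text{ light}\\ i\in\supp(U)}}\frac{\log(2\tau(U)+7)}{\tau(U)}=O(n).$$
Indeed, each $U$ in the inner sum equals $U_v$ for some ancestor $v$ of $i$, and $\tau(U)\geq2^{j-1}$ if $v$ is the $j$-th ancestor. Since $\sum_Um(U)<2n$, it remains to prove that
\begin{equation}\label{eq: heavy}
\prod_{U\text{ heavy}}\Big(\frac{m(U)}{6e}\Big)^{m(U)}\leq d^n.
\end{equation}

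\emph{Step 1. Let $U$ be heavy, with $m=m(U)$ and $\tau=\tau(U)$. Then $\supp(U)$ can be identified with $\Sigma(U)\times[\tau]$, with $D(s)=\{s\}\times[\tau]$, so that $U$ contains the group $A_U=\Alt(\Sigma(U))$ acting on the first coordinate alone.}

Let $S\subseteq\Sigma(U)$ have size $\tau+4$, and consider the preimage of the simple group $\Alt(S)$ in $U$. For $s\notin S$, its kernel on $D(s)$ has index at most $\tau!<|\Alt(S)|$, and so maps onto $\Alt(S)$. By Lemma \ref{lem: Wielandt}(i), so does the intersection of these kernels. Thus every element of $\Alt(S)$ has a lift in $U$ supported on $\bigcup_{s\in S}D(s)$.

Given distinct slots $s_0,s_1,s_2$, choose two such sets $S\ni s_1$ and $S'\ni s_2$ with $S\cap S'=\{s_0\}$. Take corresponding lifts $a$ and $b$ with $as_0=s_1$ and $bs_0=s_2$. A direct check shows that
$$aba^{-1}b^{-1}=\prod_{i\in D(s_0)}(i,\,ai,\,bi).$$
So $U$ contains such a product of $3$-cycles for each ordered triple of distinct slots. Conjugate the product for $(s_0,s_1,s_2)$ by products for triples avoiding $s_0$ and $s_1$. This gives, for each $s\neq s_0,s_1$, a product $g_s$ for $(s_0,s_1,s)$, and all the $g_s$ agree on $D(s_0)$. Identify $D(s_0)$ with $D(s_1)$ by $g_s$, and with $D(s)$ by $g_s^2$. The elements $g_s$ then generate $A_U$.

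\emph{Step 2. If two distinct heavy subgroups have intersecting supports, then the support of one lies in a single set $D(s)$ of the other.}

Write them as $U=U_v$ and $U'=U_{v'}$, where $v$ and $v'$ lie above a common leaf and $v'$ is below $v$. The leaves below $v'$ lie in $D(s)$ for one $s\in\Sigma(U)$, so $m(U')\leq\tau(U)$. Suppose that $i\in\supp(U')\smallsetminus D(s)$. The stabilizer of $i$ in $A_U$ fixes the site of $U'$ above $i$, and so normalizes $U'$. It sends $s$ to at least $m(U)-1$ slots, so it sends $v'$ to at least $m(U)-1$ sites of $U'$. Hence $\tau(U')\geq m(U)-1>\tau(U)\geq m(U')$, contradicting the heaviness of $U'$.

\emph{Step 3. For each heavy $U$ there are $W_U\leq H[\supp(U)]$ and $\theta_U\in\Irr(W_U)$ such that the multiplicity of $\theta_U$ in $(\C^d)^{\otimes\supp(U)}$ is at most
$$d^{|\supp(U)|}\prod_{U'}\Big(\frac{6e}{m(U')}\Big)^{m(U')},$$
where $U'$ runs over the heavy subgroups with support in $\supp(U)$.}

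We use induction on $|\supp(U)|$. Put $m=m(U)$ and fix $s\in\Sigma(U)$. Consider the heavy $U'$ whose supports are maximal among those contained in $D(s)$. These supports are disjoint, by Step 2. Let $K$ be the direct product of the groups $W_{U'}$, possibly trivial, and let $\phi$ be the product of the characters $\theta_{U'}$. Let $M$ be the multiplicity of $\phi$ in $(\C^d)^{\otimes D(s)}$. By Step 1, $W_U=\langle K,A_U\rangle$ is the wreath product $K\wr\fA_m$.

Let $\mu$ be the hook partition of $m$ with first part $\lceil m/2\rceil$. Let $\psi$ be an irreducible constituent of $(\chi^\mu)_{\fA_m}$, and put $\theta_U=\mathcal X(\phi;\psi)$. Its multiplicity is that of $\psi$ in $(\C^M)^{\otimes m}$, which is at most the sum of the multiplicities of $\chi^\mu$ and $\chi^{\mu'}$. Both $\mu$ and its conjugate $\mu'$ have at least $m/2$ rows, so this sum is zero if $M<m/2$. Otherwise, the hook content formula bounds it by
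$$2\chi^\mu(1)\frac{(3M)^m}{m!}\leq\Big(\frac{6e}m\Big)^mM^m.$$
By Step 2, each heavy $U'\neq U$ with support in $\supp(U)$ is supported in one of the $m$ sets $D(s)$, and $A_U$ permutes these sets transitively. Inserting the inductive bound for $M$ completes the step.

Finally, take the product of the characters $\theta_U$ over the heavy $U$ with maximal support. It is an irreducible character of a subgroup of $H$, so it has multiplicity at least $1$ in $(\C^d)^{\otimes n}$. Together with Step 3, this gives \eqref{eq: heavy}.
\end{proof}

Recall that $T(H)$ is the largest integer $t\leq n$ such that $\cB_n(t)\subseteq\Omega(H)$.

\begin{corollary}\label{cor: threshold}
For all $n\geq2$ and all $H\leq\fS_n$, we have $T(H)\asymp\max\{\sqrt n,\ n/\delta(H)\}$.
\end{corollary}
\begin{proof}
Put $T=T(H)$. We have $T\geq\lceil\sqrt n\rceil-1\geq1$, since the corresponding box is empty. Also $T\geq\lfloor n/(2C\delta(H))\rfloor$, by Theorem \ref{thm: sufficient}. If $T\geq\sqrt n$, then $\cB_n(T)$ contains a partition with $\lceil n/T\rceil\leq2n/T$ rows. So $T\leq2C'n/\delta(H)$, by Theorem \ref{thm: necessary}.
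\end{proof}

Erd\H{o}s and Lehner \cite{EL} showed that all but $o(|\cP(n)|)$ partitions of $n$ have at most $\sqrt n\log n$ rows and columns. Our two theorems therefore give the following.

\begin{corollary}\label{cor: almost all}
For each $n$, let $H_n\leq\fS_n$. The ratio $|\Omega(H_n)|/|\cP(n)|$ tends to $1$ if $\delta(H_n)\leq\sqrt n/(2C\log n)$ for all large $n$. It tends to $0$ if $\delta(H_n)>C'\sqrt n\log n$ for all large $n$.
\end{corollary}

Sylow subgroups coincide with their local closures, and this gives more precise information.

\begin{corollary}\label{cor: Sylow}
Let $p$ be any prime, let $\theta\in\Irr(P_n)$, and let $\lambda\in\cB_n(t)$ with $t\leq n/(4C)$. Let $u_j$ be the sum of $\chi^\lambda(g)\overline{\theta(g)}/(\chi^\lambda(1)\theta(1))$ over the elements $g\in P_n$ with $|g|=j$. Then
$$[(\chi^\lambda)_{P_n},\theta]=\frac{\chi^\lambda(1)\theta(1)}{|P_n|}\exp\Big(u_1+u_2-\frac{u_1^2}2+O\Big(\frac{t^3}{n^2}\Big)\Big).$$
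Here $u_1=0$ if $p\geq3$, and $u_2=0$ if $p\geq5$.
\end{corollary}
\begin{proof}
For $H=P_n$, every $G_v$ is cyclic of order $p$. So $\overline H$ is a $p$-group, and $\overline H=P_n$. A $p$-subgroup of $\fS_m$ has order at most $2^m$, so $\delta(P_n)\leq2$. Corollary \ref{cor: roots} now gives $\sum_ju_jz^j=\prod_i(1+\zeta_iz)$, with $|\zeta_i|\leq2Ct/n\leq1/2$. Set $z=1$, and expand each $\log(1+\zeta_i)$ to second order. The last assertion holds because $p-1$ divides $|g|$ for all $g\in P_n$.
\end{proof}

The \emph{distinguishing number} $d(H)$ is the least number of colours in a colouring of $[n]$ which is preserved by no non-trivial element of $H$. The next statement shows that it may replace $\delta(H)$ in Corollary \ref{cor: threshold}.

\begin{corollary}\label{cor: distinguishing}
For every $H\leq\fS_n$, we have $\delta(H)\leq d(H)\leq\lceil12A\delta(H)\rceil$.
\end{corollary}
\begin{proof}
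The group $H[X]$ has a regular orbit on the colourings of $X$ with $d(H)$ colours, which gives the lower bound. Now colour $[n]$ at random with $q=\lceil12A\delta(H)\rceil$ colours. An atom $a$ preserves the colouring with probability $q^{-|a|}$. Put $y_a=(4/q)^{|a|}$. By Proposition \ref{prop: count}, the sum of $y_b$ over the atoms $b$ moving a given leaf is at most $1/2$. Hence $\prod_b(1-y_b)\geq4^{-|a|}$, where $b$ runs over the atoms whose supports meet $\supp(a)$. Thus $q^{-|a|}\leq y_a\prod_b(1-y_b)$. By the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, some colouring is preserved by no atom. By \eqref{eq: atoms}, it is preserved by no non-trivial element of $\overline H$.
\end{proof}

\begin{example}
Table \ref{table: examples} lists some instances of Corollary \ref{cor: threshold}. The first row uses the bound $24^{(m-1)/3}$ for the order of a solvable subgroup of $\fS_m$ \cite[Theorem 5.8B]{DM}. The others follow from Lemma \ref{lem: delta} and Section \ref{sec: perm}. The third row concerns the constituents of the plethysms $s_\nu\circ s_\mu$ with $|\mu|=a$ and $|\nu|=b$.

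The third and fourth rows show that $T(H)$ is not determined by the primitive groups from which $H$ is built. For $a=b$, both groups are built from two copies of $\fS_a$, yet $T(H)\asymp\sqrt n$ for the first and $T(H)\asymp n$ for the second. The last row shows that the orbits cannot be treated separately: there $\delta(H)$ is bounded, although $H$ induces the full symmetric group on an orbit of size about $\sqrt{2n}$.
\end{example}

\begin{table}[ht]
\caption{Orders of magnitude of $\delta(H)$ and $T(H)$.}\label{table: examples}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l||c|c|c}
$H$ & $n$ & $\delta(H)$ & $T(H)$\\
\hline
solvable & any & $1$ & $n$\\
primitive, not containing $\fA_n$ & any & $1$ & $n$\\
$\fS_a\wr\fS_b$ & $ab$ & $ab^{1/a}$ & $\max\{\sqrt n,\,b^{1-1/a}\}$\\
$\fS_a\times\fS_b$ on $[a]\times[b]$, $2\leq a\leq b$ & $ab$ & $b^{1/a}$ & $ab^{1-1/a}$\\
$\fS_b$ on points and on pairs & $b+\binom b2$ & $1$ & $n$\\
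\end{tabular}
\end{table}

\end{document}
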